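# The small-resistance limit for imperfect interfaces: no loss of derivatives and sharp uniformity in the gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perfect conductors with interface resistance $\gamma\to0$. Fukushima, Ji and Kang proved convergence to the perfectly bonded solution with a loss of one derivative. They asked whether the loss is real, and whether the convergence is uniform in the distance between the inclusions. We answer both questions. There is no loss. For $C^{1,\theta}$ inclusions in $\mathbb R^d$, the convergence in the supremum norm is uniform over all configurations if and only if $d\le 2+\theta$, and we find the sharp rate. Finally, for $C^{1,1}$ inclusions in any dimension, resistance $\gamma$ is equivalent to eroding each inclusion by $\gamma$. The errors are $O(\gamma)$ in the potential and $O(1)$ in the gradient, uniformly in the gaps.

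## 1. Introduction

Let $D_1,\dots,D_N\subset\mathbb R^d$, $d\ge2$, be bounded Lipschitz domains with disjoint closures. Put $D=\bigcup D_j$, $\Gamma_j=\partial D_j$, $\Gamma=\partial D$ and $\Omega=\mathbb R^d\setminus\overline D$. The normal $\nu$ points into $\Omega$, and all traces are taken from $\Omega$. Given an entire harmonic function $h$ and $\gamma\ge0$, let $u=u^\gamma$ solve

$$
\begin{gathered}
\Delta u=0\ \text{ in }\Omega,\qquad u=c_j\ \text{ in }D_j,\qquad u-\gamma\partial_\nu u=c_j\ \text{ on }\Gamma_j,\\
\int_{\Gamma_j}\partial_\nu u\,d\sigma=0,\qquad u-h=O(|x|^{1-d})\ \text{ at infinity}.
\end{gathered}\tag{1.1}
$$

The constants $c_j=c_j^\gamma$ are unknown. We write $\varphi^\gamma=\partial_\nu u^\gamma$. By scaling and linearity we assume $\overline D\subset B_1$ and $\sup_{B_4}|h|\le4$.

Let $\mathcal S$ be the single layer potential and $\mathcal K^*$ the Neumann–Poincaré operator, with the conventions of [FJK]. Call $p\in[2,\infty)$ *admissible* if

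- $\mathcal S:L^r(\Gamma)\to W^{1,r}(\Gamma)$ is an isomorphism for $r=p$ and $r=p'$, and
- $\frac12+\mathcal K^*$ is Fredholm of index zero on $L^p(\Gamma)$.

All $p\geq 2$ close to $2$ are admissible, and all $p\ge2$ are admissible if $\Gamma$ is $C^1$ [Ve, DK, Mi, FJR]. For $d\ge3$, the range $2\le p<2/(1-\epsilon_*)$ used in [FJK] is admissible, by [FJK, Theorem 2.2] and the Plemelj identity.

Let $G$ be the intersection of $\Omega$ with a ball containing $\overline D$. As in [FJK], $H^{s,p}$ and $B^{s,p}_q$ are the Bessel potential and Besov spaces, and $B^{s,p}=B^{s,p}_p$. We use two abbreviations:

- $X^s$ is either $H^{s+1/p,p}(G)$ with $p$ admissible, or $B_2^{s+1/q,q}(G)$ with $1<q\le2$.
- $Z_p^s=B^{s+1/p,p}(G)\cap H^{s+1/p,p}(G)$ for $1<p<\infty$, and $Z^s_\infty=B^{s,\infty}(G)$.

### 1.1. Previous results

**Fixed inclusions.** Fukushima, Ji and Kang [FJK] proved the following.

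1. If $\Gamma$ is Lipschitz and $d\ge3$, then $u^\gamma\in X^1$, and $u^\gamma\to u^0$ in $X^0$ (with no rate).
2. If $\Gamma\in C^{k,\theta}$ and $k<s<k+\theta$, then $u^\gamma$ has an expansion of each order $K\le k-1$, with remainder $o(\gamma^K)$ in $Z_p^{s-1-K}$.
3. If $\Gamma\in C^{2,\theta}$, then $\nabla u^\gamma\to\nabla u^0$ uniformly.

The $\gamma$-independent Schauder estimate of Dong, Li and Zhao [DLZ] extends item 3 to $C^{1,\theta}$ boundaries by compactness. For the related Robin problem, see [ACGG] for $W^{1,p}$ convergence on $C^1$ domains and [Og] for eigenvalue asymptotics.

**Inclusions at a small distance $\varepsilon$.** For $\gamma=0$, the blow-up rates of the gradient are in [BLY], and in [CLX] for $C^{1,\theta}$ inclusions. Asymptotic formulas are in [KLY, LLY]. For fixed small $\gamma>0$ the gradient stays bounded as $\varepsilon\to0$, but for large $\gamma$ it can blow up [FJKL, DYZ1]. Finite conductivities, with $\gamma$ bounded below, are treated in [DYZ2].

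The best result in both parameters that I know of is [DLZ]. It concerns two strictly convex $C^{2,\alpha}$ inclusions in a bounded container. With $t=\varepsilon+\gamma$, it bounds $|\nabla u^\gamma|$ by $Ct^{-1/2}$, $C(t|\log t|)^{-1}$ and $Ct^{-1}$ for $d=2$, $d=3$ and $d\geq4$ respectively, and these orders are optimal.

Two questions are left open in [FJK]. The first (their Section 4) is whether $u^\gamma\to u^0$ in the spaces where the solutions live; the authors suspect that this may fail. The second (their introduction) is whether the convergence is independent of $\varepsilon$.

### 1.2. New results

Let $\mathcal M$ be the truncated nontangential maximal operator of $\Omega$.

**Theorem 1 (no loss of derivatives).** *Let $d\ge2$. There are harmonic functions $v_0=u^0,v_1,\dots$ such that the following hold as $\gamma\to0$.*

*(a) If $\Gamma$ is Lipschitz and $p$ is admissible, then*
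$$\|\mathcal M\nabla(u^\gamma-u^0)\|_{L^p(\Gamma)}\to0,\qquad \|\mathcal M(u^\gamma-u^0-\gamma v_1)\|_{L^p(\Gamma)}=o(\gamma).$$
*If $d\ge3$, then also*
$$\|u^\gamma-u^0\|_{X^1}\to0,\qquad\|u^\gamma-u^0-\gamma v_1\|_{X^0}=o(\gamma).$$
*Moreover $v_1\not\equiv0$ unless $h$ is constant.*

*(b) If $\Gamma\in C^{k,\theta}$ with $k\geq1$ and $0<\theta\le1$, then for $k<s<k+\theta$, $1<p\le\infty$ and $K=0,\dots,k$,*
$$\Big\|u^\gamma-\sum_{l=0}^K\gamma^lv_l\Big\|_{Z_p^{s-K}}=o(\gamma^K).$$

*(c) If $\Gamma\in C^{1,\mathrm{Dini}}$, then $\|\nabla(u^\gamma-u^0)\|_{L^\infty(\Omega)}\to0$ and $\|u^\gamma-u^0-\gamma v_1\|_{L^\infty(\Omega)}=o(\gamma)$.*

Thus both main theorems of [FJK] gain a full derivative and one more term. The case $K=0$ of (b) answers the first question.

For the second question, fix $\theta\in[0,1]$, $r_0\in(0,1)$ and $L>0$. Let $\mathcal A_\theta$ be the class of configurations in $B_1$ in which each $\Gamma_j$ is connected and satisfies the following condition. At each point of $\Gamma_j$ there are orthonormal coordinates, centred at that point, in which
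$$D_j\cap B_{r_0}=\{x_d<f(x')\}\cap B_{r_0},\qquad f(0)=0,\quad|\nabla f|\le L.$$
If $\theta>0$ we also require $\nabla f(0)=0$ and $[\nabla f]_{C^{0,\theta}}\le L$. So $\theta=0$ means Lipschitz.

We assume no convexity and no lower bound on the gaps $\varepsilon_{ij}=\operatorname{dist}(D_i,D_j)$. Put $\varepsilon=\min_{i\ne j}\varepsilon_{ij}$, with $\varepsilon=1$ if $N=1$. **In Theorems 2 and 3 all constants depend only on $d,\theta,r_0,L$.** Define
$$\mathcal C(t)=\int_{y\in\mathbb R^{d-1},\,|y|<1}\frac{dy}{t+|y|^{1+\theta}}.$$
As $t\to0$,
$$
\frac1{\mathcal C(t)}\asymp\begin{cases}t^{\theta/(1+\theta)}&\text{if }d=2,\ \theta>0,\\ 1/|\log t|&\text{if }(d,\theta)=(2,0)\text{ or }(3,1),\\ 1&\text{if }d>2+\theta.\end{cases}
$$

**Theorem 2 (sharp uniformity in the gaps).** *Let $D\in\mathcal A_\theta$ and $0<\gamma\le1$.*

*(a) We have*
$$\|u^\gamma-u^0\|_{L^\infty(\mathbb R^d)}+\|\nabla(u^\gamma-u^0)\|^2_{L^2(\Omega)}\le \frac C{\mathcal C(\gamma)}.$$
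*If $\theta>0$, the right side can be replaced by $CE$, where*
$$E=\frac{\gamma}{(\varepsilon+\gamma)\,\mathcal C(\varepsilon+\gamma)}\le\frac1{\mathcal C(\gamma)}.$$

*(b) Let $r_0$ be small and $L$ large, and let $h=x_d$. There are two fixed convex bodies which, placed at distance $\varepsilon$, form a configuration in $\mathcal A_\theta$ with $\|u^\gamma-u^0\|_{L^\infty}\ge cE$ for all small $\varepsilon,\gamma$. For $\theta=1$ they can be balls.*

Taking $\varepsilon=\gamma$ in (b) gives
$$\sup_{D\in\mathcal A_\theta,\ h}\|u^\gamma-u^0\|_{L^\infty}\asymp1/\mathcal C(\gamma).$$
So the convergence is uniform exactly when $d\le2+\theta$. For $C^{1,1}$ inclusions the rate is $\sqrt\gamma$ in the plane and $1/|\log\gamma|$ in $\mathbb R^3$. For $d\ge4$ uniformity fails even for two balls.

The next theorem gives an approximation that is uniform in every dimension. Let $\rho_j$ be the signed distance to $\Gamma_j$, positive outside $D_j$. For $i\ne j$ put
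$$\mathcal N_{ij}(r)=\{x\in\Omega:\rho_i+\rho_j<r\},\qquad\zeta_{ij}=\frac{\rho_i+\gamma}{\rho_i+\rho_j+2\gamma}.$$

**Theorem 3 (resistance is erosion).** *There are $r_*,\gamma_0>0$ such that the following hold for all $D\in\mathcal A_1$ and $0\le\gamma\le\gamma_0$.*

*(a) We have $|\nabla u^\gamma-(c_j-c_i)\nabla\zeta_{ij}|\le C$ in each $\mathcal N_{ij}(r_*)$, and $|\nabla u^\gamma|\le C$ in the rest of $\Omega\cap B_2$. Consequently, for $N\geq2$,*
$$\|\nabla u^\gamma\|_{L^\infty(\Omega\cap B_2)}=\max_{i\ne j}\frac{|c_i-c_j|}{\varepsilon_{ij}+2\gamma}+O(1)\le\frac C{(\varepsilon+\gamma)\,\mathcal C(\varepsilon+\gamma)}.\tag{1.2}$$

*(b) Let $\tilde u$, with constants $\tilde c_j$, solve (1.1) with zero resistance for the eroded inclusions $\tilde D_j=\{\rho_j<-\gamma\}$. Then*
$$\max_j|c_j-\tilde c_j|+\|u^\gamma-\tilde u\|_{L^\infty(\Omega)}\le C\gamma,\qquad\|\nabla(u^\gamma-\tilde u)\|_{L^\infty(\Omega)}\le C.$$

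In the whole-space setting, (1.2) gives the rates of [DLZ] for any number of $C^{1,1}$ inclusions, without convexity. Theorem 3 also identifies the singular term, and it transfers asymptotic formulas from $\gamma=0$ to $\gamma>0$.

For example, take two disks of radius $a$ centred on the $x_2$-axis, and $h=x_2$. For $\gamma=0$ one has $|c_1-c_2|=2\sqrt{a\varepsilon+\varepsilon^2/4}$ (see [KLY]). Hence
$$\|\nabla u^\gamma\|_{L^\infty(\Omega)}=2\sqrt{\frac a{\varepsilon+2\gamma}}+O(1).$$

**Origin of the ideas.** Parts (a) and (b) of Theorem 1 come from a short rearrangement of the resolvent approach of [FJK]. Theorem 2 uses Stampacchia truncation and, for planar Lipschitz inclusions, the Courant–Lebesgue argument. For a fixed smooth boundary, reading $\gamma$ as an "extrapolation length" is classical; the content of Theorem 3 is that this remains valid even when $\varepsilon\ll\gamma$. The function $\zeta_{ij}$ is a version of the Keller-type auxiliary functions used in [LLY, DLZ].

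## 2. Preliminaries

Let $V$ consist of the functions $v$ that are constant on each $D_j$, belong to $H^1(\Omega\cap B_R)$ for all $R\geq1$, and have $\nabla v\in L^2(\Omega)$. On $\Gamma_j$ let $[v]$ be the exterior trace minus $v|_{D_j}$. Thus $[u^\gamma]=\gamma\varphi^\gamma$. Put
$$\mathcal E(v,w)=\int_\Omega\nabla v\cdot\nabla w+\frac1\gamma\int_\Gamma[v][w],\qquad\mathcal E(v)=\mathcal E(v,v).$$
For $\gamma=0$ we drop the last integral and restrict the form to functions with no jump. Only constants have $\mathcal E(v)=0$. If $\Phi$ is nondecreasing and 1-Lipschitz, then comparing integrands gives
$$\mathcal E(\Phi(v))\le\mathcal E(v,\Phi(v)).\tag{2.1}$$

The first lemma is a maximum principle whose constant does not depend on the geometry.

**Lemma 2.1.** *Let $\gamma\ge0$. Suppose that $w\in V$ is harmonic in $\Omega$, is $O(|x|^{1-d})$ at infinity, has zero flux through each $\Gamma_j$, and satisfies $[w]-\gamma\partial_\nu w=g\in L^\infty(\Gamma)$. Then $\|w\|_{L^\infty(\mathbb R^d)}\le2N\|g\|_\infty$.*

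*Proof.* Let $I$ be the union of the $N$ closed intervals of radius $\|g\|_\infty$ centred at the values $w|_{D_j}$. Let $\Phi(s)=\int_0^s1_{\mathbb R\setminus I}$ and $v=\Phi(w)$. Wherever $[v]\ne0$ we have $|[w]|>\|g\|_\infty$, so $[v]$, $[w]$ and $[w]-g$ have the same sign.

If $\gamma=0$, it follows that $[v]=0$. If $\gamma>0$, it follows that $[v]\,\partial_\nu w>0$ wherever $[v]\ne0$. Green's formula and the zero fluxes give
$$\int_\Omega|\nabla v|^2=\int_\Omega\nabla w\cdot\nabla v=-\langle\partial_\nu w,[v]\rangle .$$
In both cases $\nabla v=0$ and $[v]=0$. So $v$ is constant, and $v=0$ by the decay. Hence $w$ takes its values in $\Phi^{-1}(0)$, an interval that contains $0$ and has length at most $|I|$. ∎

The lemma gives uniqueness for (1.1). Applied with resistance $0$ to $w=u^\gamma-u^0$, it also gives the upper bound in
$$\tfrac12\|[u^\gamma]\|_\infty\le\|u^\gamma-u^0\|_{L^\infty(\mathbb R^d)}\le2N\|[u^\gamma]\|_\infty.\tag{2.2}$$
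The lower bound holds because $[u^0]=0$.

For existence, fix a smooth $\chi$ with $\chi=0$ on $B_2$ and $\chi=1$ outside $B_3$. Then $F=\Delta(\chi h)$ is supported in $\overline{B_3}\setminus B_2$, with $|F|\le C$ and $\int F=0$. The Lax–Milgram theorem on $V/\mathbb R$ gives $U$ with
$$\mathcal E(U,v)=\int Fv\quad\text{for all }v\text{ in the form domain}.\tag{2.3}$$
Near infinity $U$ is harmonic, with finite energy and zero flux. After subtracting a constant, $U=O(|x|^{1-d})$. Then $u^\gamma=U+\chi h$ solves (1.1). Note that $u^\gamma=U$ in $B_2$.

**Lemma 2.2.** *With $C=C(d)$, the following hold.*

*(i) $|U|\le C$.*

*(ii) If $b\in\mathbb R$, $m>0$ and $v=\min\{(U-b)^+,m\}$, then $\mathcal E(v)\le\mathcal E(U,v)\le Cm$.*

*(iii) $\|\varphi^\gamma\|_{L^1(\Gamma_j)}\le C$ for $\gamma>0$.*

*Proof.* (i) By (2.3) and the Poincaré inequality on $B_3\setminus B_2$, we have $\mathcal E(U)\le C$. Interior estimates then bound the oscillation of $U$ on $\{3/2\le|x|\le4\}$. The mean of $U$ on $\partial B_4$ vanishes because of the decay. So $|U|\le M=C(d)$ on $\{|x|\ge3/2\}$. Testing (2.3) with $(\pm U-M)^+$ and using (2.1) gives $|U|\le M$ everywhere.

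(ii) Combine (2.1), (2.3) and $0\le v\le m$.

(iii) Take $b=c_j$ in (ii). All integrands in $\mathcal E(U,v)$ are nonnegative, so
$$\int_{\Gamma_j}\varphi^\gamma\min\{[u^\gamma]^+,m\}\le Cm.$$
Divide by $m$ and let $m\to0$ to get $\int_{\Gamma_j}(\varphi^\gamma)^+\le C$. Since $\varphi^\gamma$ has mean zero on $\Gamma_j$, (iii) follows. ∎

We use two standard regularity results.

**(E1)** [Wi] A harmonic function whose boundary values are the trace of a smooth function is $C^1$ up to a $C^{1,\mathrm{Dini}}$ boundary. On $C^{1,\theta}$ domains with $\theta>0$, the gradient bound and Hopf's lemma hold with constants controlled by the $C^{1,\theta}$ character.

**(E2)** [DLK, Section 3] Let $0$ be a boundary point of a $C^{1,\mathrm{Dini}}$ domain $O$. Let $W\in H^1(O\cap B_{2r})$ satisfy $|W|+|\Delta W|\le1$, and $\partial_\nu W=\kappa W+g$ on $\partial O\cap B_{2r}$. Here $\kappa\in[0,1]$ is constant and $\|g\|_{C^{0,1}}\le1$. Then $\nabla W$ is bounded and uniformly continuous in $O\cap B_r$. The bound and the modulus depend only on $d$, $r$ and the local Dini character.

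In particular, $u^\gamma$ is $C^1$ up to a $C^{1,\mathrm{Dini}}$ boundary. Write $\mathcal Rz=z-\gamma\partial_\nu z$ on $\Gamma$.

**Comparison principle.** Let $\Gamma\in C^1$ and $O=\Omega\cap O'$, with $O'$ bounded and open. Let $z\in C^1(\overline O)$ be subharmonic, with $\mathcal Rz\le0$ on $\Gamma\cap O'$ and $z\le0$ on the rest of $\partial O$. Then $z\le0$. Indeed, a positive maximum would be attained on $\Gamma\cap O'$. There $\partial_\nu z\le0$, so $\mathcal Rz>0$, a contradiction.

## 3. Proof of Theorem 1

In this section constants may depend on $D$. We use the following classical facts; see also [FJK, §§2.1, 2.5, 3.1].

**(L1)** [Mc] The operator $-\mathcal S:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is a positive definite isomorphism. For $d=2$ this uses $\overline D\subset B_1$. The exterior and interior normal derivatives of $\mathcal S\psi$ are $(\pm\frac12+\mathcal K^*)\psi$.

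**(L2)** [Ve, MT] For $1<p<\infty$,
$$\|\mathcal M\nabla\mathcal S\psi\|_p\le C\|\psi\|_p,\qquad \|\mathcal M\mathcal S\psi\|_p\le C\|\psi\|_{W^{-1,p}}.$$
For $d\ge3$ and $s\in\{0,1\}$, $\mathcal S$ maps $W^{s-1,p}(\Gamma)$ boundedly into $H^{s+1/p,p}(G)$ if $p\ge2$, and into $B_2^{s+1/p,p}(G)$ if $p\le2$.

**(L3)** [FMM, MS] Let $\Gamma\in C^{k,\theta}$, $1<p<\infty$ and $Y^r=B^{r,p}(\Gamma)$. Let $r\in(0,k+\theta)$ be non-integer. Then $\mathcal S:Y^{r-1}\to Y^r$ is an isomorphism, $\frac12+\mathcal K^*$ is Fredholm of index zero on $Y^{r-1}$, and $\mathcal S:Y^{r-1}\to Z^r_p$ is bounded.

### 3.1. A resolvent formula

For $f\in L^2(\Gamma)$, let $Qf$ be the function, constant on each $\Gamma_j$, determined by
$$\langle f+Qf,\mathcal S^{-1}1_{\Gamma_i}\rangle=0,\qquad i=1,\dots,N.$$
The matrix of this system is definite by (L1), and $\mathcal S^{-1}1_{\Gamma_i}\in L^2$. So $Q$ has finite rank and $\|Qf\|_\infty\le C\|f\|_2$. Define
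$$Tf=\mathcal S\big[\mathcal S^{-1}(f+Qf)\big]\ \text{ in }\Omega,\qquad Tf=(Qf)|_{\Gamma_j}\ \text{ in }D_j.$$
For $f\in H^{1/2}$, the density has integral zero on each $\Gamma_j$. Hence $Tf$ is harmonic in $\Omega$, has zero fluxes, is $O(|x|^{1-d})$, and satisfies $[Tf]=f$. By Lemma 2.1 it is the only such element of $V$, and $\|Tf\|_\infty\le2N\|f\|_\infty$. By density this bound extends to $f\in C(\Gamma)$.

Put
$$Af=-\partial_\nu Tf=-(\tfrac12+\mathcal K^*)\mathcal S^{-1}(I+Q)f.$$
Then $\langle Af,f\rangle=\int_\Omega|\nabla Tf|^2\ge0$, so $I+\gamma A$ is injective on $H^{1/2}$. For admissible $p$ and $\gamma>0$, the operator $I+\gamma A:W^{1,p}\to L^p$ is Fredholm of index zero. It is therefore an isomorphism; call its inverse $J_\gamma$.

By uniqueness, $u^0=h-T(h|_\Gamma)$ in $\Omega$ and $u^\gamma-u^0=T[u^\gamma]$. Taking normal derivatives, we obtain
$$\varphi^0=\partial_\nu h+A(h|_\Gamma)\in L^p,\qquad u^\gamma-u^0=\gamma T\varphi^\gamma,\qquad\varphi^\gamma=J_\gamma\varphi^0.\tag{3.1}$$
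The last equation can be rewritten as
$$(I+A)(\gamma\varphi^\gamma)=\gamma\varphi^\gamma+(\varphi^0-\varphi^\gamma).\tag{3.2}$$
This identity recovers the lost derivative.

**Lemma 3.1.** *For $2\le p\le\infty$ we have $\|J_\gamma f\|_p\le C\|f\|_p$, uniformly in $\gamma>0$. If $p$ is admissible, then $J_\gamma\to I$ strongly on $L^p$ as $\gamma\to0$.*

*Proof.* Let $g=J_\gamma f$ and $w=Tg$. Positivity of $A$ gives $\|g\|_2\le\|f\|_2$. On $\Gamma$ we have $w=g+Qg$ and $w-\gamma\partial_\nu w=f+Qg$.

For $p<\infty$ let $\Phi(s)=s\min(|s|,n)^{p-2}$. Since
$$-\int_\Gamma\Phi(w)\,\partial_\nu w=\int_\Omega\Phi'(w)|\nabla w|^2\ge0,$$
we get $\int_\Gamma w\Phi(w)\le\|f+Qg\|_p\|\Phi(w)\|_{p'}$. Use $|\Phi(s)|^{p'}\le s\Phi(s)$ and let $n\to\infty$. This gives $\|g+Qg\|_p\le\|f+Qg\|_p$, and letting $p\to\infty$ covers $p=\infty$. Hence
$$\|g\|_p\le\|f\|_p+2\|Qg\|_p\le C\|f\|_p.$$

For $f$ in the dense subspace $W^{1,p}$ we have $J_\gamma f-f=-\gamma J_\gamma Af\to0$. Strong convergence follows. ∎

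### 3.2. Part (a)

By Lemma 3.1, $\varphi^\gamma\to\varphi^0$ in $L^p$. By (3.2), $\gamma\varphi^\gamma\to0$ in $W^{1,p}$. So $u^\gamma-u^0=T(\gamma\varphi^\gamma)$ is a single layer potential whose density tends to $0$ in $L^p$.

Let $v_1=T\varphi^0$. Then $\gamma^{-1}(u^\gamma-u^0)-v_1=T(\varphi^\gamma-\varphi^0)$. Its density tends to $0$ in $W^{-1,p}$, because $\mathcal S^{-1}:L^p\to W^{-1,p}$ is bounded by duality. Convergence of the densities with exponent $2$ implies convergence with any exponent $q<2$. Now (L2) gives all the stated limits.

If $v_1\equiv0$, then $\varphi^0$ is constant on each $\Gamma_j$, hence zero. Then $u^0$ is entire harmonic and constant on $D_1$. So $u^0$ is constant, and so is $h$.

### 3.3. Part (b)

First let $2\le p<\infty$. Call a space *good* if the $J_\gamma$ are uniformly bounded on it and converge strongly to $I$.

The space $L^p$ is good. So is $W^{1,p}$, because $J_\gamma$ commutes with the isomorphism $I+A:W^{1,p}\to L^p$. By real interpolation and density, $Y^r$ is good for $0<r<1$. For non-integer $r\in(1,k+\theta)$, the map $I+A:Y^r\to Y^{r-1}$ is injective and, by (L3), Fredholm of index zero. It is thus an isomorphism commuting with $J_\gamma$. By induction, $Y^r$ is good for all non-integer $r\in(0,k+\theta)$.

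By (3.1), $\varphi^0\in Y^{s-1}$, so $\varphi^\gamma\to\varphi^0$ in $Y^{s-1}$. By (3.2), $\gamma\varphi^\gamma\to0$ in $Y^s$. Since $T:Y^r\to Z_p^r$ is bounded by (L3), this proves the case $K=0$.

For $1\le K\le k$, iterating $J_\gamma=I-\gamma J_\gamma A$ gives
$$\gamma\varphi^\gamma=\sum_{l=1}^K\gamma^l(-A)^{l-1}\varphi^0+\gamma^K(J_\gamma-I)(-A)^{K-1}\varphi^0.$$
Here $A^{K-1}\varphi^0$ lies in the good space $Y^{s-K}$, so the last term is $o(\gamma^K)$ in that space. Apply $T$ and set $v_l=T(-A)^{l-1}\varphi^0$.

For the remaining exponents choose $s'\in(s,k+\theta)$. If $p<2$, apply the above with $(s',2)$. The density of the remainder is $o(\gamma^K)$ in $B^{s'-K-1,2}(\Gamma)\subset B^{s-K-1,p}(\Gamma)$, and (L3) applies. If $p=\infty$, use the embedding $Z_q^{s'-K}\subset Z_\infty^{s-K}$ for large $q$.

### 3.4. Part (c)

If $f$ is the trace of a smooth function, then (E1) gives $Tf\in C^1(\overline\Omega)$ and $Af\in C(\Gamma)$. In particular $\varphi^0\in C(\Gamma)$. Such $f$ are dense in $C(\Gamma)$, and they satisfy $\|J_\gamma f-f\|_\infty\le C\gamma\|Af\|_\infty$. By Lemma 3.1, $\varphi^\gamma\to\varphi^0$ uniformly. Therefore
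$$z_\gamma:=\gamma^{-1}(u^\gamma-u^0)=T\varphi^\gamma\to v_1\quad\text{uniformly}.$$
By the same density, $v_1$ is uniformly continuous on $\overline\Omega$. Hence
$$\eta(\gamma):=\sup\{|z_\gamma(x)-z_\gamma(y)|:x,y\in\Omega,\ |x-y|\le8\gamma\}\to0.$$
At distance at least $\gamma/2$ from $\Gamma$, interior estimates give $|\nabla(u^\gamma-u^0)|\le C\eta(\gamma)$.

For $x_0\in\Gamma_j$, consider on $O=\gamma^{-1}(\Omega-x_0)$ the functions
$$W(y)=\frac{u^\gamma(x_0+\gamma y)-c_j^\gamma}\gamma,\qquad W^0(y)=\frac{u^0(x_0+\gamma y)-c_j^0}\gamma.$$
Both are uniformly bounded on $O\cap B_4$, since $u^0$ is $C^1$ and $z_\gamma$ is bounded. Also $\partial_\nu W=W$. By (E2) and the continuity of $\nabla u^0$, the gradient of $W-W^0$ has a modulus of continuity $\mu$ on $O\cap B_2$ that is independent of $x_0$ and of small $\gamma$.

The oscillation of $W-W^0$ on that set is at most $\eta(\gamma)$. Difference quotients of small length $\tau$ in an interior cone give
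$$|\nabla(W-W^0)|\le C\big(\eta(\gamma)/\tau+\mu(\tau)\big)\quad\text{on }O\cap B_1.$$
Let $\gamma\to0$ and then $\tau\to0$. ∎

## 4. Proof of Theorem 2

For $D\in\mathcal A_\theta$ we have $N\le C$, $\operatorname{diam}D_j\ge r_0$ and $\sigma(\Gamma\cap B_r(x))\le Cr^{d-1}$. The function $t\,\mathcal C(t)$ is increasing and bounded, and tends to $0$ as $t\to0$. In particular $E\le1/\mathcal C(\gamma)$. Write $u=u^\gamma$.

Green's formula gives
$$\int_\Omega|\nabla(u-u^0)|^2=\int_\Gamma\big(\varphi^0[u]-\gamma^{-1}[u]^2\big).\tag{4.1}$$
By Lemma 2.2(iii) and the convergence $\varphi^\gamma\to\varphi^0$ in $L^2$, we have $\|\varphi^0\|_{L^1}\le C$. So the right side of (4.1) is at most $C\|[u]\|_\infty$. In view of (2.2), it remains to estimate $\|[u]\|_\infty$.

### 4.1. The upper bound for $\theta>0$

**Lemma 4.1.** *If $\theta>0$, there is $r_1>0$ such that no ball of radius $r_1$ meets three inclusions.*

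*Proof.* If $B_{\eta r}(x)$ meets three inclusions, it meets their three boundaries. Each of them then fills at least the fraction $\frac12-C(\eta+r^\theta)$ of $B_r(x)$. This is impossible for small $\eta$ and $r$. ∎

**Lemma 4.2.** *If $\theta>0$ and $0\le\gamma\le1$, then $|c_i-c_j|\le C/\mathcal C(\varepsilon_{ij}+\gamma)$.*

*Proof.* Fix a small $r>0$. If $\varepsilon_{ij}>r$, the claim follows from Lemma 2.2(i). Otherwise take the $x_d$-axis along a shortest segment from $\Gamma_i$ to $\Gamma_j$. Near this segment both boundaries are graphs over $|x'|<r$. The vertical segment between them has length
$$\ell(x')\le\varepsilon_{ij}+2L|x'|^{1+\theta},$$
and it lies in $\Omega$ by Lemma 4.1.

Suppose $m=c_j-c_i>0$, and let $v=\min\{(U-c_i)^+,m\}$. Across each vertical segment, including the two jumps, $v$ increases by $m$. The Cauchy–Schwarz inequality gives
$$m^2\le(\ell+2\gamma)\Big(\int|\partial_dv|^2dx_d+\frac{[v]_{\Gamma_i}^2+[v]_{\Gamma_j}^2}\gamma\Big),$$
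where the jump terms are absent if $\gamma=0$. Divide by $\ell+2\gamma$ and integrate over $|x'|<r$. With Lemma 2.2(ii) this yields
$$c\,m^2\,\mathcal C(\varepsilon_{ij}+\gamma)\le\mathcal E(v)\le Cm.\qquad∎$$

Fix $i$. Let $\Psi$ be harmonic in $B_2\setminus\overline{D_i}$, with $\Psi=0$ on $\Gamma_i$ and $\Psi=1$ on $\partial B_2$. This function does not involve the other inclusions. By (E1) and Harnack's inequality, there is a constant $K\ge1$ with
$$|\nabla\Psi|\le K,\qquad K\Psi\ge\operatorname{dist}(\cdot,D_i).$$
Put
$$M=2\sup_{B_2}|u|+\max_{j\ne i}\frac{|c_i-c_j|}{\varepsilon_{ij}+\gamma},\qquad b=KM\big(\Psi+(K+1)\gamma\big).$$
On $\Gamma$ we have $\mathcal Rb\ge KM(\Psi+\gamma)$. Hence $\mathcal Rb\ge|c_j-c_i|=|\mathcal R(u-c_i)|$ on every $\Gamma_j$. Also $b\ge|u-c_i|$ on $\partial B_2$. By comparison, $|u-c_i|\le b$ in $\Omega\cap B_2$.

On $\Gamma_i$ this says $|[u]|\le CM\gamma$. Lemma 4.2 and the monotonicity of $t\,\mathcal C(t)$ give $M\gamma\le CE$, as required.

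### 4.2. The upper bound for $\theta=0$

If $d\ge3$, or if $\gamma$ is bounded below, the claim follows from Lemma 2.2(i). So let $d=2$ and $\Lambda=\log(r_0/(4\gamma))\ge1$. Fix $x_0\in\Gamma_j$ and suppose that
$$\operatorname*{ess\,sup}_{B_\gamma(x_0)}u>c_j+m\quad\text{for some }m>0.$$
Let $\gamma<r<r_0/4$ be such that $S_r=\partial B_r(x_0)$ meets $\Gamma$ in a null set. Every inclusion that meets $B_r(x_0)$, in particular $D_j$, contains an arc of $S_r$. This is because it is connected and has diameter at least $r_0$.

We claim that $u>c_j+m$ on some arc of $S_r$. Otherwise $z=(u-c_j-m)^+1_{B_r(x_0)}$ vanishes on all inclusions and is locally Lipschitz in $\Omega$, so $z\in V$. As in (2.1), $\mathcal E(z)\le\mathcal E(U,z)=0$. Then $z=0$, contrary to our assumption.

Thus $v=\min\{(U-c_j)^+,m\}$ takes both values $0$ and $m$ on arcs of $S_r$. The function $v$ is locally of bounded variation, with $|Dv|=|\nabla v|\,dx+|[v]|\,d\sigma$. Integrate its variation on $S_r$ against $dr/r$, and apply Cauchy–Schwarz:
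$$
m\Lambda\le\int_{\gamma<|x-x_0|<r_0/4}\frac{d|Dv|}{|x-x_0|}
\le\mathcal E(v)^{1/2}\Big(2\pi\Lambda+\gamma\int_{\Gamma\setminus B_\gamma(x_0)}\frac{d\sigma}{|x-x_0|^2}\Big)^{1/2}.
$$
The last integral is at most $C/\gamma$, by summing over dyadic annuli. Since $\mathcal E(v)\le Cm$, we get $m\le C/\Lambda$. The same argument applies to $-u$. Hence $\|[u]\|_\infty\le C/\Lambda\le C/\mathcal C(\gamma)$. This completes the proof of (a).

### 4.3. Sharpness

Fix a convex domain $D_*\subset B_{1/2}$ with $0\in\partial D_*$ whose boundary is smooth away from $0$. Near $0$ let it be $\{x_d>f(x')\}$ with $f=|x'|^{1+\theta}$. For $\theta=1$ we may instead take a ball, for which $f\asymp|x'|^2$. By convexity, $D_*\subset\{x_d\ge c|x'|^{1+\theta}\}$.

Let $D_1=D_*+\frac\varepsilon2e_d$, and let $D_2$ be its mirror image in $\{x_d=0\}$. Take $h=x_d$, and let $t=\varepsilon+\gamma$ be small. Then $u$ is odd in $x_d$. We work in $H=\{x_d>0\}$ and extend test functions by zero. Note that $\mathcal E(u,v)=0$ whenever $v\in V$ has bounded support.

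**Step 1: $c_1\ge c/\mathcal C(t)$.** Testing with $(-u-\eta)^+$ for $\eta>0$ shows that $u\ge0$ in $H$. The maximum principle then gives $u\ge x_d(1-|x|^{-d})$ in $H\setminus B_1$. By Harnack's inequality and Hopf's lemma, there are a patch $\Sigma\subset\Gamma_1$ of fixed size around a highest point, and constants $c_0,\tau_0>0$, such that
$$u(x+\tau\nu)\ge c_0\tau\qquad(x\in\Sigma,\ 0<\tau<\tau_0).\tag{4.2}$$

Let $\delta=x_d+\operatorname{dist}(x,D_1)+\gamma$. If $y\in\overline{D_1}$ is nearest to $x$, then $\delta\ge y_d+\gamma$. It follows that
$$\delta\ge c\,(t+|x'|^{1+\theta}+x_d)\quad\text{in }H\cap B_2.$$
Let $\xi\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$. Put $\psi=1$ in $D_1$ and $\psi=\xi x_d/\delta$ in $H\cap\Omega$. Then $|\nabla\psi|\le C/\delta$ and $|[\psi]|=\gamma/\delta$, so
$$\mathcal E(\psi)\le C\int_{H\cap B_2}\delta^{-2}+\int_{\Gamma_1}\delta^{-1}\le C\,\mathcal C(t).$$

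Let $\lambda=2c_1+\gamma$ and $v=(\psi-u/\lambda)^+$ in $H$. As in (2.1),
$$\mathcal E(v)\le\mathcal E(\psi-u/\lambda,v)=\mathcal E(\psi,v),$$
and therefore $\mathcal E(v)\le\mathcal E(\psi)\le C\,\mathcal C(t)$.

We have $v\ge\frac12$ in $D_1$. If $\lambda<c_0\tau_0$, then (4.2) shows that $v$ vanishes at $x+(\lambda/c_0)\nu$ for $x\in\Sigma$. Cauchy–Schwarz along these normal segments, as in Lemma 4.2, gives $\mathcal E(v)\ge c/(\lambda+\gamma)$. Hence $\lambda\ge c/\mathcal C(t)$. This also holds if $\lambda\ge c_0\tau_0$, because $\mathcal C(t)\geq c$. Since $\gamma\,\mathcal C(t)\le t\,\mathcal C(t)\to0$, Step 1 follows.

**Step 2: the flux is large.** Let $M=\|\varphi^\gamma\|_\infty$, which is finite by Lemma 2.2(i). For a fixed small $r$ let
$$O=\{|x'|<r,\ 0<x_d<\tfrac\varepsilon2+f(x')\}.$$
Consider the harmonic function
$$b=Kx_d+K_0\big(|x'|^2-(d-1)x_d^2\big),\qquad K_0=r^{-2}\sup_{B_1}|u|,\quad K=C(M+1).$$
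If $C$ is large, then $b\ge u$ on the bottom and on the lateral side of $O$. On the top, the outer normal of $O$ is $-\nu$, and
$$-\partial_\nu b\ge cK-C'K_0\ge M\ge-\partial_\nu u.$$
Testing the equation for $u-b$ with $(u-b)^+$ gives $u\le b$ in $O$. So $c_1\le b+\gamma M$ on the top. Letting $x'\to0$ gives $c_1\le C(M+1)t$.

By Step 1, $M+1\ge c/(t\,\mathcal C(t))$, and the right side tends to infinity as $t\to0$. Hence $\|[u]\|_\infty=\gamma M\ge cE$ for small $t$. Now (2.2) proves (b). ∎

## 5. Proof of Theorem 3

Let $D\in\mathcal A_1$. There is $r_2>0$ such that each $\rho_j$ is $C^{1,1}$ in the collar $\{|\rho_j|<r_2\}$. In this collar $|\nabla\rho_j|=1$ and $|\nabla^2\rho_j|\le C$, and on $\Gamma_j$ we have $\nabla\rho_j=\nu$. Each $D_j$ has interior tangent balls of radius $r_2$.

### 5.1. A local estimate

**Lemma 5.1.** *Let $\gamma\ge0$, $x_0\in\Gamma_i$ and $0<r\le r_2$. Suppose that $B_r(x_0)$ meets no other inclusion. Let $w$ be $C^1$ up to $\Gamma_i$, with $|w|\le r$ and $|\Delta w|\le1/r$ in $\Omega\cap B_r(x_0)$. Suppose that $g=\mathcal Rw$ satisfies $|g|\le\min(r,\gamma)$ and $\operatorname{Lip}g\le1$ on $\Gamma_i\cap B_r(x_0)$. Then $|\nabla w|\le C$ in $\Omega\cap B_{r/8}(x_0)$.*

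*Proof.* Put $\ell=\min(r,\gamma)$. We first show that
$$|w(x)|\le C(\rho_i(x)+\ell)\qquad\text{for }x\in\Omega\cap B_{r/4}(x_0).\tag{5.1}$$
This is clear if $\gamma\ge r$ or $\rho_i(x)\ge r/8$. Otherwise let $B_{r/8}(z)\subset D_i$ be tangent to $\Gamma_i$ at the point nearest to $x$. Then $B_{r/4}(z)\subset B_r(x_0)$. On $\Omega\cap B_{r/4}(z)$ consider
$$\beta(y)=r\big(8^d-(r/|y-z|)^d\big)+C_1\gamma.$$
We have $\Delta\beta\le-1/r$ and $|\nabla\beta|\le C(d)$, and $\beta\ge r$ on $\partial B_{r/4}(z)$. For large $C_1=C_1(d)$ we also have $\mathcal R\beta\ge\gamma$. By comparison $|w|\le\beta$. Since $|x-z|=r/8+\rho_i(x)$, this proves (5.1).

Now let $x\in\Omega\cap B_{r/8}(x_0)$. If $\rho_i(x)\ge\ell/100$, apply (5.1) and the interior gradient estimate in $B_{\rho_i(x)/2}(x)$.

Otherwise let $\bar x\in\Gamma_i$ be nearest to $x$, and put $W(y)=w(\bar x+\ell y)/\ell$ for $|y|<1/20$. By (5.1), $|W|+|\Delta W|\le C$. The boundary condition becomes
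$$\partial_\nu W=\frac\ell\gamma\Big(W-\frac{g(\bar x+\ell y)}\ell\Big).$$
Here $\ell/\gamma\le1$, and $g(\bar x+\ell y)/\ell$ is bounded by $1$ and is 1-Lipschitz. So (E2) gives $|\nabla w(x)|\le C$. ∎

### 5.2. Part (a)

Fix $i\ne j$, and write
$$\omega=\rho_i+\rho_j,\qquad\delta=\omega+2\gamma,\qquad\zeta=\zeta_{ij},\qquad m=c_j-c_i.$$
By Lemma 2.2, $|m|\le C$. Let $r_*<\min(r_1,r_2)/4$. By Lemma 4.1, the neck $\mathcal N=\mathcal N_{ij}(2r_*)$ is at distance at least $r_1$ from all other inclusions. The constants in (5.2)–(5.4) below do not depend on $r_*$.

**The geometric inequality.** Since $D_i$ and $D_j$ are disjoint, $\omega\ge0$ on all of $\mathbb R^d$. For $x\in\overline{\mathcal N}$ and a small fixed $\tau>0$, Taylor's formula gives
$$0\le\omega(x-\tau\nabla\omega(x))\le\omega(x)-\tfrac\tau2|\nabla\omega(x)|^2.$$
This is Glaeser's inequality. Because $\nabla\rho_i$ and $\nabla\rho_j$ are unit vectors, it implies
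$$q:=\nabla\rho_i\cdot\nabla\omega=\nabla\rho_j\cdot\nabla\omega=1+\nabla\rho_i\cdot\nabla\rho_j=\tfrac12|\nabla\omega|^2\le C\omega.\tag{5.2}$$

**The approximate solution.** In $\mathcal N$, (5.2) gives
$$
\begin{aligned}
\Delta(\delta^{-1})&=-\frac{\Delta\omega}{\delta^2}+\frac{4q}{\delta^3}=O(\delta^{-2}),\\
\Delta\zeta&=\frac{\Delta\rho_i}\delta-\frac{2q}{\delta^2}+(\rho_i+\gamma)\Delta(\delta^{-1})=O(\delta^{-1}).
\end{aligned}
$$
On the boundary, a direct computation gives
$$\mathcal R\zeta=\frac{\gamma^2q}{\delta^2}\ \text{ on }\Gamma_i,\qquad\mathcal R(1-\zeta)=\frac{\gamma^2q}{\delta^2}\ \text{ on }\Gamma_j.\tag{5.3}$$
Let $w=u^\gamma-c_i-m\zeta$. Then $g=\mathcal Rw=\mp m\gamma^2q/\delta^2$. Since $q$ is Lipschitz and $0\le q\le C\omega$, we obtain
$$|w|\le C,\qquad|\Delta w|\le C/\delta,\qquad|g|\le C\min(\omega,\gamma),\qquad|\nabla_\Gamma g|\le C.\tag{5.4}$$

**The barrier.** Let $P=\rho_i\rho_j$. By (5.2),
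$$
\begin{aligned}
\Delta P&=2(q-1)+\rho_i\Delta\rho_j+\rho_j\Delta\rho_i=-2+O(\omega),\\
\Delta(P/\delta)&=\frac{\Delta P}\delta-\frac{2\omega q}{\delta^2}+P\,\Delta(\delta^{-1})=\frac{-2+O(\omega)}\delta.
\end{aligned}
$$
Fix $r_*$ so small that $\Delta P\le-1$ and $\Delta(P/\delta)\le-1/\delta$ in $\mathcal N$. Any smaller $r_*$ works equally well. Let $K$ be a uniform bound for $|\Delta\omega|$, and put
$$b=P/\delta+3(\omega+KP).$$
Then $\Delta b\le-1/\delta$ and $3\omega\le b\le C\omega$.

On $\Gamma_i\cup\Gamma_j$ we have $P=0$, $\partial_\nu P=\omega$ and $\partial_\nu\omega=q$. Thus, if $\gamma\le\gamma_0$ with $\gamma_0$ small,
$$\mathcal Rb=-\gamma\omega/\delta+3(\omega-\gamma q-K\gamma\omega)\ge\omega.$$
On the rest of $\partial\mathcal N$ we have $b\ge6r_*$. By (5.4) and comparison,
$$|w|\le Cb\le C\omega\quad\text{in }\mathcal N.\tag{5.5}$$

**The gradient in a neck.** Let $x\in\mathcal N_{ij}(r_*)$ and $\omega_0=\omega(x)$. If both $\rho_i(x)$ and $\rho_j(x)$ are at least $\omega_0/100$, then (5.4), (5.5) and interior estimates give $|\nabla w(x)|\le C$.

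Otherwise, say $\rho_i(x)<\omega_0/100$. Let $x_0\in\Gamma_i$ be nearest to $x$, and let $r=\omega_0/10$. Then $x\in B_{r/8}(x_0)$. The ball $B_r(x_0)$ meets no other inclusion, and $|\omega-\omega_0|\le\omega_0/4$ in it. By (5.4) and (5.5), Lemma 5.1 applies to $w/C$. Again $|\nabla w(x)|\le C$.

**The gradient elsewhere.** Suppose that $x\in\Omega\cap B_2$ lies in no $\mathcal N_{ij}(r_*)$. If $\operatorname{dist}(x,\Gamma)\ge r_*/100$, use interior estimates. Otherwise $\rho_i(x)<r_*/100$ for some $i$, and $\rho_j(x)>0.99\,r_*$ for all $j\ne i$. Apply Lemma 5.1 to $(u^\gamma-c_i)/C$, with $r=r_*/10$ and $g=0$.

Finally,
$$\nabla\zeta=\frac{(\rho_j+\gamma)\nabla\rho_i-(\rho_i+\gamma)\nabla\rho_j}{\delta^2},\qquad\text{so}\qquad|\nabla\zeta|\le\frac1\delta\le\frac1{\varepsilon_{ij}+2\gamma}.\tag{5.6}$$
Equality holds on a shortest segment between $\Gamma_i$ and $\Gamma_j$. This segment lies in the neck if $\varepsilon_{ij}<r_*$, and the other pairs contribute $O(1)$ to the maximum in (1.2). Together with Lemma 4.2, this proves (1.2).

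### 5.3. Part (b)

We may assume $\gamma>0$. For small $\gamma_0$, the eroded configuration belongs to a class $\mathcal A_1$ with parameters independent of $\gamma$. In its exterior $\tilde\Omega$, the distance to $\tilde D_j$ is $\rho_j+\gamma$. So its auxiliary functions for zero resistance are exactly the same functions $\zeta_{ij}$.

Choose $r_*$ small enough for both classes, and take $\gamma_0\le r_*/8$. Apply part (a) to $\tilde u$. Since $\nabla\zeta_{ij}$ is bounded where $\rho_i+\rho_j\ge r_*/2$, we get
$$\nabla\tilde u=(\tilde c_j-\tilde c_i)\nabla\zeta_{ij}+O(1)\quad\text{in }\{x\in\tilde\Omega:\rho_i+\rho_j<2r_*\}.\tag{5.7}$$
Also $|\nabla\tilde u|\le C$ at those points of $\tilde\Omega\cap B_2$ where $\rho_i+\rho_j\ge r_*$ for all $i\ne j$.

We claim that
$$|\mathcal R\tilde u-\tilde c_i|\le C\gamma\quad\text{on }\Gamma_i.\tag{5.8}$$
For $x\in\Gamma_i$, consider the segment from $x-\gamma\nu\in\partial\tilde D_i$ to $x$. At its first endpoint, $\tilde u=\tilde c_i$.

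Suppose that the segment meets none of the sets $\{\rho_i+\rho_j<r_*\}$ with $j\ne i$. By Lemma 4.1 it then avoids all necks. So $|\nabla\tilde u|\le C$ on it, and (5.8) follows.

Otherwise (5.7) holds along the whole segment, for some $j$. The function $\tilde w=\tilde u-\tilde c_i-(\tilde c_j-\tilde c_i)\zeta_{ij}$ vanishes at $x-\gamma\nu$ and has bounded gradient along the segment. Hence $|\mathcal R\tilde w(x)|\le C\gamma$. By (5.2) and (5.3), also $|\mathcal R\zeta_{ij}(x)|\le C\gamma$. This proves (5.8).

Define $z=u^\gamma-\tilde u$ in $\Omega$ and $z=c_j-\tilde c_j$ in $D_j$. The flux of $z$ through each $\Gamma_j$ vanishes, because $\tilde u$ is harmonic in $D_j\setminus\overline{\tilde D_j}$ and has zero flux through $\partial\tilde D_j$. Moreover
$$[z]-\gamma\partial_\nu z=\tilde c_j-\mathcal R\tilde u\quad\text{on }\Gamma_j.$$
By Lemma 2.1 and (5.8), $\|z\|_{L^\infty(\mathbb R^d)}\le C\gamma$. This is the first estimate in (b).

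In $\mathcal N_{ij}(r_*)$, part (a), (5.6) and (5.7) now give
$$|\nabla z|\le\frac{|(c_j-c_i)-(\tilde c_j-\tilde c_i)|}{\varepsilon_{ij}+2\gamma}+C\le C.$$
In the rest of $\Omega\cap B_2$, both $\nabla u^\gamma$ and $\nabla\tilde u$ are bounded. Outside $B_2$, interior estimates for $z$ give the bound. ∎
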